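# Sharp Limits on the Suppression of Soliton Switching in N-Soliton Collisions in Periodically Twisted Birefringent Fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a periodically twisted birefringent fiber, each of $N$ colliding solitons may or may not switch its intensity between the two modes, both before and after the collision. We determine how many of these $2N$ switchings can be suppressed together. For all amplitudes and all distinct velocities, any $N-1$ of them can be suppressed exactly while some soliton switches at maximal depth, and the number $N-1$ is optimal. A prescribed on/off pattern is available for almost all amplitudes and velocities if and only if it retains at least $N+1$ switchings or none. When amplitudes and velocities are tuned, the least nonzero number of switchings is three for $N=2,3$ and four for every $N\ge4$.

PACS numbers: 42.81.Dp, 42.65.Tg, 05.45.Yv

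---

A periodic twist of the birefringence axes couples the two polarization modes of a fiber, so that a pulse passes its power back and forth between them. Devices such as the rocking rotator are based on this exchange. A soliton collision changes polarizations and can therefore turn the exchange on or off. For a signal made of many solitons, one needs to know which combinations of these actions a single collision can perform.

At the ellipticity angle $35^\circ$ the envelopes of the two modes obey [1]

$$
\begin{aligned}
iq_{1z}+q_{1tt}+\rho q_1+\varkappa q_2+2\mu(|q_1|^2+|q_2|^2)q_1&=0,\\
iq_{2z}+q_{2tt}-\rho q_2+\varkappa q_1+2\mu(|q_1|^2+|q_2|^2)q_2&=0 .
\end{aligned}\tag{1}
$$

Here $z$ and $t$ are the normalized distance and time, $\varkappa\ne0$ is the coupling due to the twist, $\rho$ is the detuning, and $\mu>0$. Setting $\rho=\varkappa=0$ gives the Manakov model [2].

Potasek [1] described the periodic switching of one soliton of (1). Using the shape changing collisions found in Ref. [3], Radhakrishnan and Lakshmanan [4] showed that a two-soliton collision can suppress or induce the switching of either soliton. They also displayed an approximate transfer of switching from one soliton to the other. Related two-soliton effects have since been found for mixed nonlinearities [5] and for nondegenerate solitons [6]. For the Manakov model itself, the $N$-soliton collision is known to factorize into pair collisions [7,8], which are refactorizations of matrix polynomials [9,10]. These rules have been applied to logic gates and collision cycles [11].

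The collision rules give the output for a given input. Suppression imposes conditions on input and output together, and to our knowledge it has not been determined which such conditions are compatible. In this letter we find the sharp threshold for every $N$. We also classify the switching patterns that need no tuning of amplitudes and velocities, and we find the smallest number of switchings that tuning can achieve.

Write $\rho=\Gamma\cos\theta$ and $\varkappa=\Gamma\sin\theta$. The substitution [1]

$$
\begin{pmatrix}q_1\\q_2\end{pmatrix}=
\begin{pmatrix}\cos\frac\theta2&-\sin\frac\theta2\\ \sin\frac\theta2&\cos\frac\theta2\end{pmatrix}
\begin{pmatrix}e^{i\Gamma z}q_{1M}\\ e^{-i\Gamma z}q_{2M}\end{pmatrix}\tag{2}
$$

turns (1) into the Manakov model for $q_M=(q_{1M},q_{2M})$. We consider its $N$-soliton solutions with wave numbers $k_j=a_j+iv_j$, where $a_j>0$ and $v_1<\dots<v_N$. We call $(v,a)$ the *spectrum*. Three known facts will be used [7] (see also Theorem 2.16 of Ref. [10]):

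- As $z\to\mp\infty$ the solution separates into $N$ solitons with the same $k_j$ and unit polarization vectors $p_j^\mp\in\mathbb C^2$.
- The incoming polarizations $p_j^-$ can be chosen arbitrarily.
- The outgoing polarizations $p_j^+$ are obtained, up to phases, by applying the two-soliton rule to neighboring pairs until the order of the solitons is reversed.

<u>**I. Limits $z\to\mp\infty$:**</u> By (2), soliton $j$ has the intensity

$$
|q_1|^2\simeq\frac{a_j^2}{\mu}\,\mathrm{sech}^2\big[a_j(t-2v_jz-t_j^\mp)\big]
\Big\{|p_{j1}^\mp|^2\cos^2\tfrac\theta2+|p_{j2}^\mp|^2\sin^2\tfrac\theta2-\tfrac12D_j^\mp\sin\theta\cos(2\Gamma z+\phi_j^\mp)\Big\}.\tag{3}
$$

For $|q_2|^2$ the braces are replaced by one minus their content. The oscillation is governed by the *depth*

$$D_j^\mp=2|p_{j1}^\mp p_{j2}^\mp|\in[0,1].$$

A collision has $2N$ *ends*, the incoming ones $j^-$ and the outgoing ones $j^+$. An end is *on* if its depth is positive. Otherwise it is *off*, and its polarization lies on a coordinate axis of $\mathbb C^2$. The *pattern* of a collision is the pair of sets $I^\mp=\{j:D_j^\mp>0\}$, and its *weight* is $n=|I^-|+|I^+|$.

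<u>**II. Relation between the two limits:**</u> Put $\lambda_j=-ik_j$. To each end assign the matrix

$$
h_j=v_j+ia_j(1-2p_jp_j^\dagger)=\begin{pmatrix}\alpha_j&\beta_j\\-\beta_j^*&\alpha_j^*\end{pmatrix},
\qquad \mathrm{Re}\,\alpha_j=v_j,\quad|\beta_j|=a_jD_j .\tag{4}
$$

Matrices of this shape are quaternions. The eigenvalues of $h_j$ are $\lambda_j$ and $\lambda_j^*$, and $h_jp_j=\lambda_jp_j$. An end is off exactly when its matrix is diagonal.

When a fast soliton $f$ overtakes a slow soliton $s$, the two-soliton asymptotics of Refs. [3,4] read

$$p_f^+\propto(\lambda_f-h_s^+)p_f^-,\qquad p_s^-\propto(\lambda_s-h_f^-)p_s^+ .$$

With $H_j^\mp(\lambda)=\lambda-h_j^\mp$, they imply the known identity [9,10]

$$H_s^-H_f^-=H_f^+H_s^+ .\tag{5}$$

To see this, note that both sides annihilate $p_f^-$ at $\lambda_f$ and $p_s^+$ at $\lambda_s$. Their difference has degree at most one and quaternion coefficients. If it were nonzero, it could be singular only at points with a common real part, whereas $v_f\ne v_s$.

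Repeated use of (5) gives

$$M(\lambda):=H_1^-H_2^-\cdots H_N^-=H_N^+\cdots H_2^+H_1^+ .\tag{6}$$

For $l\ne j$ the matrices $H_l^\mp(\lambda_j)$ are invertible. Hence the kernel of $M(\lambda_j)$ is spanned by one vector $c_j$, and at $\lambda=\lambda_j$ we have

$$p_j^-\propto H_{j+1}^-\cdots H_N^-\,c_j,\qquad p_j^+\propto H_{j-1}^+\cdots H_1^+\,c_j .\tag{7}$$

Eliminating $c_j$ gives

$$p_j^+\propto T_jp_j^-,\qquad T_j=H_{j-1}^+\cdots H_1^+\,(H_{j+1}^-\cdots H_N^-)^{-1}\Big|_{\lambda=\lambda_j}.\tag{8}$$

Three consequences will be needed.

<u>(a) Uniqueness.</u> Equation (8) determines $h_1^+,h_2^+,\dots$ in turn. They are real analytic in the spectrum and the incoming polarizations, and covariant under a common unitary transformation. In particular, every solution of (6) by matrices of the form (4) describes an actual collision.

<u>(b) Symmetries.</u> Transposing (6) gives a collision with the same spectrum and with the depths $D_j^-$ and $D_j^+$ interchanged. We call it the *mirror* collision. Equation (6) is also invariant under $h_j\to ch_j+c'$ with $c>0$ and $c'$ real.

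<u>(c) A forbidden set of ends.</u> *If for some $0\le j\le N$ the ends $1^+,\dots,j^+,(j+1)^-,\dots,N^-$ are off, then all ends are off. The same holds with $+$ and $-$ interchanged.*

Indeed, (7) puts every $c_l$ on a coordinate axis. Now use the first relation of (7) for decreasing index and the second for increasing index. At each step the matrices involved are diagonal, so every $p_l^\mp$ lies on an axis. The second statement follows from (b).

We now distinguish three cases. For a set $O$ of ends, we divide the solitons into four classes:

- $F$: neither end belongs to $O$;
- $E^-$: only the incoming end belongs to $O$;
- $E^+$: only the outgoing end belongs to $O$;
- $Z$: both ends belong to $O$.

Counting ends gives

$$|F|-|Z|=N-|O| .\tag{9}$$

<u>**Case 1: Suppression at $N-1$ ends.**</u> *For every spectrum, every set $O$ of $N-1$ ends and every $D\in(0,1]$, there is a collision in which all ends in $O$ are off and $\max_{j\in F}D_j^-=D$.*

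No smallness or genericity is assumed, and $D=1$ is allowed. For instance, one may suppress each of $N-1$ solitons at an end of one's choice while the remaining soliton enters at full depth.

The proof is topological. Put $l=|Z|$ and $e=|E^+|$, so that $|F|=l+1$ by (9). Choose $w_0\in(0,1/\sqrt2\,]$ with $2w_0\sqrt{1-w_0^2}=D$. Consider the inputs

$$
\begin{aligned}
&p_j^-=(0,1), && j\in E^-\cup Z,\\
&p_j^-=\big(w_j,\sqrt{1-|w_j|^2}\,\big), && j\in F,\quad\text{with }\max_{j\in F}|w_j|=w_0,\\
&p_j^-\ \text{an arbitrary unit vector}, && j\in E^+ .
\end{aligned}
$$

They satisfy all the incoming conditions. After radial projection of $w$, they form the manifold $Y=S^{2l+1}\times(S^3)^e$. It remains to find a common zero of the $l+e$ continuous complex functions

$$\Phi_j=(T_jp_j^-)_1,\qquad j\in Z\cup E^+ .$$

A torus of dimension $e+1$ acts on $Y$ by $p_j^-\to e^{i\psi_j}\,\mathrm{diag}(e^{i\varphi},1)\,p_j^-$, where $\psi_j=0$ for $j\notin E^+$. The action is free because $w\ne0$. The quotient is therefore a closed oriented manifold of dimension $2(l+e)$. By the covariance in (a), $\Phi_j$ is multiplied by $e^{i(\varphi+\psi_j)}$. Thus $\Phi$ is a section of a complex vector bundle of rank $l+e$ over the quotient.

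We compute the Euler number of this bundle from a simpler section. Fix an injection $\iota:Z\to F$ and set

$$\Psi_j=w_{\iota(j)}\quad(j\in Z),\qquad \Psi_j=p_{j1}^-\quad(j\in E^+).$$

These functions transform in the same way as the $\Phi_j$. They vanish together exactly when $p_j^-\propto(0,1)$ for all $j\in E^+$ and $w$ is supported on the one index of $F$ outside $\iota(Z)$. This is a single orbit. The zero is transversal, since the $\Psi_j$ serve as local coordinates on the quotient there.

The Euler number equals the signed count of zeros of a transversal section, and it vanishes if the bundle has a section without zeros [12]. Here it is $\pm1$, so $\Phi$ has a zero. This proves the assertion. (If $l+e=0$, there is no outgoing condition to satisfy.)

<u>**Case 2: Patterns that need no tuning.**</u> *A given pattern occurs for almost every spectrum if and only if $n=0$ or $n\ge N+1$.*

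The weight $n=0$ always occurs, by (c). For the other weights we prove two more precise statements. Call the velocities *generic* if

$$\det\Big[\frac1{|v_m-v_j|}\Big]_{m\in K,\ j\in K'}\ne0\tag{10}$$

for all disjoint index sets $K,K'$ of equal size.

*(A) Outside a closed set of spectra of measure zero, every pattern with $n\ge N+1$ occurs.*

*(B) Let $v$ be generic and $a$ arbitrary. There are $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every collision with spectrum $(v,\varepsilon a)$ and every set $O$ of $N$ ends satisfy*

$$\max_{\text{all ends}}D\ \le\ \frac C\varepsilon\ \max_{O}D .\tag{11}$$

*The constants can be chosen locally uniformly in $(v,a)$.*

By (B) there is a nonempty open set of spectra on which suppression at any $N$ ends forces suppression at all ends. This gives the "only if" part. It also shows that $N-1$ in Case 1 cannot be raised to $N$ for any choice of the ends. By (b), the spectrum $(v,\varepsilon a)$ is equivalent to $(v/\varepsilon,a)$, so (B) is the regime of widely spaced carrier frequencies.

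Almost all velocities are generic. On the region $v_1<\dots<v_N$, the determinant (10) is a rational function $\det[\pm1/(v_m-v_j)]$ with fixed signs. Pair the elements of $K$ with those of $K'$, multiply by the corresponding differences, and let these differences tend to zero. The limit is $\pm1$, so the rational function is not identically zero.

Both (A) and (B) rest on one expansion. For the spectrum $(v,\varepsilon a)$ write

$$h_j=v_j+\varepsilon X_j,\qquad X_j=\begin{pmatrix}ia_j\sigma_j&b_j\\-b_j^*&-ia_j\sigma_j\end{pmatrix},\qquad \sigma_j^2+|b_j|^2/a_j^2=1 .$$

By (8), the outgoing $X_j^+$ are analytic in $\varepsilon$ at $\varepsilon=0$. The two lower coefficients of (5) give

$$X_s^+-X_s^-=-(X_f^+-X_f^-)=\varepsilon\,\frac{X_s^-X_f^--X_f^+X_s^+}{v_f-v_s}
=\varepsilon\,\frac{[X_s^-,X_f^-]}{v_f-v_s}+O(\varepsilon^2).$$

Composing all the pair collisions and taking the upper right entry, we obtain

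$$b_m^+=b_m^-+2i\varepsilon\sum_{j\ne m}\frac{a_m\sigma_m^-b_j^--a_j\sigma_j^-b_m^-}{|v_m-v_j|}+\varepsilon^2R_m .\tag{12}$$

The remainder $R_m$ is smooth on the compact space of incoming polarizations. By (c) it vanishes at the finitely many points where all $b_j^-$ vanish. The distance from that set is comparable to $b=\max_j|b_j^-|$, so $|R_m|\le Cb$. Here and below, $C$ denotes constants independent of $\varepsilon$ and of the polarizations.

<u>Proof of (A).</u> Near the input $p_j^-=(0,1)$, $j=1,\dots,N$, the $b_j$ are local coordinates. The map $b^-\mapsto b^+$ commutes with a common phase rotation. Its derivative at the origin is therefore a complex $N\times N$ matrix $U$, which is analytic in the spectrum.

By (12), $U=1+O(\varepsilon)$, and its off-diagonal entries are $2i\varepsilon a_m/|v_m-v_j|+O(\varepsilon^2)$. Consider the minor with rows $J$ and columns $J'$. Put $K=J\setminus J'$ and $K'=J'\setminus J$. The minor equals

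$$\pm(2i\varepsilon)^{|K|}\prod_{m\in K}a_m\ \det\Big[\frac1{|v_m-v_j|}\Big]_{m\in K,\ j\in K'}+O(\varepsilon^{|K|+1}).$$

So no minor vanishes identically. Since the space of spectra is connected, all minors of $U$ are nonzero outside a closed set of measure zero. The passage from nonzero minors to supports is modeled on Tao's uncertainty principle for cyclic groups of prime order [13].

Fix such a spectrum and a pattern with $n\ge N+1$. Set $b_j^-=0$ for $j\notin I^-$, and impose $b_m^+=0$ for $m\notin I^+$. These are $r=N-|I^+|$ complex equations in $|I^-|\ge r+1$ unknowns, and their linearization has full rank. By the implicit function theorem, the solutions near the origin form a manifold. Its tangent space $V$ has complex dimension $|I^-|-r\ge1$.

Add one further condition, either $b_j^-=0$ with $j\in I^-$ or $b_m^+=0$ with $m\in I^+$. The first deletes a column of the linearized system and the second adds a row. In both cases the rank remains maximal, so the dimension of the kernel drops by one. Each further condition thus defines a proper subspace of $V$.

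Choose a vector of $V$ outside these finitely many subspaces, and a curve of solutions tangent to it. The points of this curve close to the origin, other than the origin itself, have exactly the pattern $(I^-,I^+)$.

<u>Proof of (B).</u> Let $\delta$ be the largest of the values $|b_j^\mp|$ at the ends in $O$. We may assume $\delta\le\frac12\min_ja_j$, since otherwise (11) holds with a large $C$.

For $j\in E^-\cup Z$ we have $|b_j^-|\le\delta$. For $j\in E^+$, Eq. (12) gives $|b_j^-|\le\delta+C\varepsilon b$. For $m\in Z$ we have $|\sigma_m^-|\ge\frac12$ and $|b_m^+-b_m^-|\le2\delta$. Inserting these bounds in (12) yields

$$\Big|\sum_{j\in F}\frac{b_j^-}{|v_m-v_j|}\Big|\le C\Big(\frac\delta\varepsilon+\varepsilon b\Big),\qquad m\in Z .$$

By (9), $|F|=|Z|$, and by (10) the matrix of this system is invertible. Hence the same bound holds for each $|b_j^-|$ with $j\in F$.

Altogether $b\le C(\delta/\varepsilon+\varepsilon b)$, so $b\le2C\delta/\varepsilon$ for small $\varepsilon$. Since $|b_m^+|\le Cb$ by (12), inequality (11) follows. All the constants are locally uniform in $(v,a)$.

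<u>**Case 3: Tuned spectra.**</u> *The least nonzero weight, taken over all spectra, is $3$ for $N=2,3$ and $4$ for every $N\ge4$.*

<u>Lower bound.</u> Let $n>0$, and suppose first that some soliton $j$ is off at both ends. Then $T_j$ maps a coordinate axis to a coordinate axis. By (8), $T_j$ is built from the ends

$$1^+,\dots,(j-1)^+,\ (j+1)^-,\dots,N^- .$$

At least one of these is on, by (c). Suppose exactly one is on, and let it belong to soliton $l$. Then $T_j$ is $(\lambda_j-h_l)^{\pm1}$ multiplied on both sides by invertible diagonal matrices. All four entries of $\lambda_j-h_l$ are nonzero, because $\beta_l\ne0$ and $\mathrm{Re}\,\alpha_l\ne\mathrm{Re}\,\lambda_j$. The same is then true of $T_j$, which cannot map an axis to an axis.

So at least two of the listed ends are on. The mirror collision shows that at least two of the other $N-1$ ends not belonging to $j$ are on. Thus $n\ge4$.

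If no soliton is off at both ends, then $n\ge N$. For $N=2$, equality would mean that each soliton has exactly one end off, and (c) excludes all four such choices. This proves the lower bound.

In particular, for no $N\ge2$ can a collision have just one switching soliton before it and just one after it. The two-soliton transfer in Case 3 of Ref. [4] has residual components of about $0.05$ and $0.04$. These cannot both be reduced to zero unless all switching disappears.

<u>Two and three solitons.</u> For $N=2$, weight 3 occurs by (A), in agreement with Ref. [4]. For $N=3$, let

$$\mathbf i=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad \mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Then

$$(\lambda+1-\mathbf i)(\lambda-2\mathbf j)(\lambda-1-\mathbf i)=(\lambda-1-\mathbf j)(\lambda-2\mathbf i)(\lambda+1-\mathbf j),\tag{13}$$

since both sides equal $\lambda^3-2(\mathbf i+\mathbf j)\lambda^2-2\lambda-4\,\mathbf{ij}$. By (a), this is a collision with $k_1=1-i$, $k_2=2$, $k_3=1+i$ and

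$$(D_1^-,D_2^-,D_3^-)=(0,1,0),\qquad (D_1^+,D_2^+,D_3^+)=(1,0,1).$$

The middle soliton loses its switching completely, and both outer solitons acquire it at full depth.

<u>Four or more solitons.</u> For a polynomial $B$, let $B^*$ be the polynomial with conjugated coefficients, and put $[B]=\mathrm{diag}(B,B^*)$. If $B$ is monic with nonreal roots, then $[B]$ is a product of commuting factors $H_j$ that are off. Each root $\xi$ contributes a soliton with $v=\mathrm{Re}\,\xi$ and $a=|\mathrm{Im}\,\xi|$.

Take two matrices $h,h'$ of the form (4), with entries $\alpha,\beta$ and $\alpha',\beta'$, where $\beta\beta'\ne0$. Then

$$(\lambda-h)[B](\lambda-h')=\begin{pmatrix}f&g\\-g^*&f^*\end{pmatrix},$$

$$f=(\lambda-\alpha)(\lambda-\alpha')B-\beta\beta'^*B^*,\qquad g=-\beta'(\lambda-\alpha)B-\beta(\lambda-\alpha'^*)B^* .$$

Consider an input of the form

$$M=[L]\,(\lambda-h)[B](\lambda-h')\,[R],$$

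with $L,B,R$ monic with nonreal roots, and with velocities increasing from left to right. The entries of $M$ are

$$M_{11}=LfR,\qquad M_{22}=L^*f^*R^*,\qquad M_{12}=LgR^*,\qquad M_{21}=-L^*g^*R .$$

Suppose that one of the following holds:

$$\text{(i)}\ \ g=icL^*R\ \text{ with }c\text{ a real polynomial},\qquad\qquad\text{(ii)}\ \ f=L^*R^* .\tag{14}$$

In case (i), $M_{12}=M_{21}$, so $M=M^T$. In case (ii), $M_{11}=M_{22}$, so $M=SM^TS$, where $S$ is the matrix interchanging the two coordinates. Both operations reverse the order of the factors and preserve the $v_j$, $a_j$ and $D_j$ of each factor. By (a), the reversed product is the outgoing state. The same two solitons are then on before and after the collision, all others are off, and $n=4$.

To satisfy (14), start from $\alpha=\alpha'=i$, $B=(\lambda-i)^d$, $\beta'=1$ and $\beta=\zeta$. This gives

$$f=(\lambda-i)^{d+2}-\zeta(\lambda+i)^d,\qquad g=-(\lambda-i)^{d+1}-\zeta(\lambda+i)^{d+1}.$$

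Choose either polynomial and call its degree $\nu$. As $\zeta\to0$ along a ray, its roots are

$$i+\mathrm{const}\cdot|\zeta|^{1/\nu}e^{i(\chi+2\pi l/\nu)}\,(1+o(1)),\qquad l=1,\dots,\nu,$$

with a positive constant. The angle $\chi$ can be set freely through $\arg\zeta$. Choose it so that the numbers $\cos(\chi+2\pi l/\nu)$ are distinct and nonzero, and fix a small $\zeta$. The roots are then nonreal, and their real parts are distinct and nonzero.

Next shift $\alpha$, the roots of $B$ and $\alpha'$ slightly, so that their real parts increase strictly in this order. For small shifts, the roots of the chosen polynomial retain the properties above, and their real parts lie outside $[\mathrm{Re}\,\alpha,\mathrm{Re}\,\alpha']$. Use the roots to the left of this interval to define $L$, and those to the right to define $R$, with the conjugations required by (14). In case (i), also multiply $\beta$ and $\beta'$ by a common phase to make the leading coefficient of $g$ imaginary.

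The resulting collision has $N=2d+3$ solitons in case (i) and $N=2d+4$ in case (ii). Since $d\ge0$ is arbitrary, weight 4 occurs for every $N\ge4$. This completes the proof.

<u>The restriction on the spectrum in (B) is needed.</u> *For $N=4$, the pattern $I^-=I^+=\{1,3\}$, of weight $N$, occurs on a nonempty open set of spectra.*

Take $L=1$, $B=\lambda-i$, $R=\lambda-\xi$ and $\beta=\zeta\beta'$. For real $x$ put

$$\alpha=-i+\frac{(1+\zeta)(x+i)(\xi+i)}{2i},\qquad \alpha'^*=i-\frac{(1+\zeta^{-1})(x-i)(\xi-i)}{2i}.$$

Comparing leading coefficients and the values at $\lambda=\pm i$ shows that $g=-\beta'(1+\zeta)(\lambda-x)(\lambda-\xi)$. Hence (i) holds for a suitable phase of $\beta'$.

Write $\zeta=-ue^{i\omega}$ and $y=|\beta'|^2$. Then

$$v_1=\mathrm{Re}\,\alpha,\quad v_3=\mathrm{Re}\,\alpha',\quad a_1^2=(\mathrm{Im}\,\alpha)^2+u^2y,\quad a_3^2=(\mathrm{Im}\,\alpha')^2+y .$$

At $\xi=4+2i$, $u=2$, $\omega=x=0$, the velocity parameters $(v_1,\dots,v_4)=(-2,0,1,4)$ are correctly ordered, and

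$$\frac{\partial(v_1,v_3)}{\partial(\omega,x)}=\det\begin{pmatrix}3&-3/2\\-1/4&-1/4\end{pmatrix}=-\frac98 .$$

The Jacobian of $(\omega,x,u,y)\mapsto(v_1,v_3,a_1^2,a_3^2)$ at this point is affine in $y$, with slope $2u\cdot(-9/8)\ne0$. It is therefore nonzero for large $y$. The parameter $\xi=v_4+ia_4$ is free, and the affine symmetry in (b) frees $v_2$ and $a_2$. The spectra obtained thus contain an open set, and the exclusion of weights $1\le n\le N$ cannot be extended to almost all spectra.

In summary, the single suppression found for two solitons in Ref. [4] is the first instance of a sharp law. For every spectrum, an $N$-soliton collision permits exact suppression at any $N-1$ ends together with full-depth switching elsewhere. The nontrivial patterns available for almost all spectra are exactly those with at least $N+1$ switchings. Tuning can reduce this number to four for arbitrarily large $N$, and no further once $N\ge4$. The three-soliton solution (13) gives an exact transfer of switching with simple parameters, which makes it a natural candidate for an experimental test.

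These results concern the integrable model (1) and solitons of distinct velocities. The collisions constructed in (A) have small depths, while Case 1 allows any depth but does not exclude additional ends being off. We have not described the full set of spectra on which a given pattern of weight at most $N$ occurs.
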